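\documentclass{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\excl}{\mathbin{{-}\mkern-5mu{<}}}
\newcommand{\wneg}{{\sim}}
\newcommand{\wbil}{\mathsf{wBIL}}
\newcommand{\sbil}{\mathsf{sBIL}}
\newcommand{\biha}{\mathcal{BHA}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\vw}{\vdash_{\mathsf{w}}}
\newcommand{\vs}{\vdash_{\mathsf{s}}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\phi}{\varphi}

\title{Bi-intuitionistic logics in the Leibniz hierarchy through a single fence}
\author{Claude}
\date{Autonomous unpublished manuscript}

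\begin{document}
\maketitle

\begin{abstract}
Deakin and Shillito determined where the two bi-intuitionistic logics lie in the
Leibniz hierarchy. The strong logic $\sbil$ is implicative, and finitely algebraizable
with respect to bi-Heyting algebras. The weak logic $\wbil$ is equivalential, but it is neither
finitely equivalential nor algebraizable, and bi-Heyting algebras give it no algebraic semantics.
We give a short proof of this whole classification, starting from the axioms.
The three negative results all follow from one lemma, proved by evaluating formulas
at one upset of one poset. The proof needs no Kripke completeness, no bisimulations,
no gluing of models and no general theorem of abstract algebraic logic.

\vspace{0.2cm}
\noindent\textbf{Keywords:} bi-intuitionistic logic, bi-Heyting algebra, Leibniz hierarchy,
algebraic semantics
\end{abstract}


\section{Introduction}

Adding to intuitionistic logic a connective $\excl$ dual to implication, called
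\emph{exclusion}, yields bi-intuitionistic logic. Next to the negation
$\neg\phi:=\phi\to\bot$ it has a co-negation $\wneg\phi:=\top\excl\phi$, and the composite
$\Box\phi:=\neg\wneg\phi$ behaves like a necessity operator.

The logic and its algebras were studied by Rauszer in the 1970s~\cite{Rau74}.
In 2020, Gor\'e and Shillito~\cite{GorShi20} showed that her axiomatisation can be read as two
different consequence relations with the same theorems. In the weak logic $\wbil$ one may pass
from $\phi$ to $\Box\phi$ only when $\phi$ is a theorem, whereas the strong logic $\sbil$ allows
this step under assumptions. In 2025, Deakin and Shillito~\cite{DeaShi25} classified both logics
in the sense of abstract algebraic logic. They proved that $\sbil$ is implicative and has the
class $\biha$ of bi-Heyting algebras as its equivalent algebraic semantics
(see also~\cite[Proposition~1]{BadKowOlk26}), and that $\wbil$ is equivalential.

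They also proved three negative results on $\wbil$, each by its own method.
First, $\wbil$ is not algebraizable: this uses the Isomorphism Theorem of Blok and
Pigozzi~\cite{BloPig89}, a description of deductive filters, and the congruences of the
three-element chain. Second, it is not finitely equivalential: this uses a general result on
finite sets of congruence formulas and a family of finite zig-zag models. Third, it has no
algebraic semantics over $\biha$. This last proof, the most involved, adapts an argument of
Moraschini for local modal logics~\cite[Proposition~9.6 and Corollary~9.7]{Mor22}.
It obtains a countermodel to some defining equation from Kripke completeness, glues many copies
of it along a zig-zag, and controls the result by bounded bisimulations.
We know of no other proofs of these three results.

In this paper we derive all three from the following property of formulas in one variable
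(Lemma~\ref{lem:fence}):
\[
\text{if }\ \vdash\alpha(\top)\ \text{ and }\ \alpha(x)\vw\Box^n\beta(x)\ \text{ for all }n,
\quad\text{then }\ \vdash\beta(\bot).
\]
The case $\beta=x$ shows that $\wbil$ is not finitely equivalential. The case $\alpha=x$ shows
that no class of bi-Heyting algebras is an algebraic semantics for it, and non-algebraizability
is then a corollary. The saving comes from testing the defining equations only at $\bot$, where
their values are given by truth tables. There is then no unknown countermodel to copy, and one
fixed model suffices: an infinite zig-zag, or \emph{fence}, with $x$ false on one half and true
on the other.

Several ingredients are borrowed. The fence is an infinite version of the zig-zags
of~\cite{DeaShi25}. The step from a defining equation to the consequences $x\vw\Box^n\beta$ is an
instance of an observation of Blok and Rebagliato~\cite[Theorem~2.16]{BloReb03}, which serves the
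same purpose in~\cite{Mor22,DeaShi25}. For the positive results we use the customary
Lindenbaum--Tarski method, and the reduction of global to local consequence familiar from modal
logic. This reduction replaces the case analysis and the appeal to Kripke completeness in the
original proof that $\wbil$ is equivalential. All these ingredients are proved below, and we take
for granted only elementary facts on intuitionistic logic and Heyting algebras~\cite{RasSik63}.

Sections~\ref{sec:aal} and~\ref{sec:biint} fix the definitions, and Section~\ref{sec:main} states
and proves the classification. Section~\ref{sec:ddt} gives one more application of the lemma,
and Section~\ref{sec:concl} concludes.


\section{Abstract algebraic logic}\label{sec:aal}

This section lists the notions that occur in the main theorem, in the form used
in~\cite{DeaShi25}. Background can be found in~\cite{Fon16}.

A \emph{logic} is a substitution-invariant consequence relation $\vdash$ on the formulas of a
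propositional language. A set on the right of $\vdash$ is read conjunctively. Notations such as
$\phi(x)$, $\tau(x)$ and $\Delta(x,y)$ indicate that no other variables occur.
For a class of algebras $\K$ and sets of equations $\Theta,\Theta'$, we write
$\Theta\vDash_\K\Theta'$ if every valuation in a member of $\K$ that satisfies $\Theta$ also
satisfies $\Theta'$. For a set of equations $\tau(x)$ and a set of formulas $\Delta(x,y)$, we put
$\tau(\Gamma)=\bigcup_{\gamma\in\Gamma}\tau(\gamma)$ and
$\Delta(\Theta)=\bigcup_{(\epsilon=\delta)\in\Theta}\Delta(\epsilon,\delta)$.

\begin{definition}
Consider the following conditions, for all $\Gamma,\phi,\Theta,\epsilon,\delta$.
\begin{center}
\begin{tabular}{l l @{\hspace{1cm}} l l}
(ALG1) & $\Gamma\vdash\phi$ iff $\tau(\Gamma)\vDash_\K\tau(\phi)$ &
(ALG3) & $\phi\dashv\vdash\Delta(\tau(\phi))$\\[2pt]
(ALG2) & $\Theta\vDash_\K\epsilon=\delta$ iff $\Delta(\Theta)\vdash\Delta(\epsilon,\delta)$ &
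(ALG4) & $\epsilon=\delta$ is $\vDash_\K$-equivalent to $\tau(\Delta(\epsilon,\delta))$
\end{tabular}
\end{center}
The class $\K$ is a \emph{$\tau$-algebraic semantics} for the logic if (ALG1) holds.
The logic is \emph{algebraizable with respect to $\K$} if all four conditions hold for some
$\tau$ and $\Delta$, and \emph{finitely} so if these sets can be taken finite.
The largest such $\K$ is its \emph{equivalent algebraic semantics}.
\end{definition}

\begin{definition}
A logic is \emph{implicative} if the following hold, for every $n$-ary connective $\lambda$.
\begin{center}
\begin{tabular}{l l}
(IL1) & $\vdash p\to p$\\
(IL2) & $p\to q,\ q\to r\vdash p\to r$\\
(IL3) & $\{p_i\to q_i,\ q_i\to p_i\mid 1\leq i\leq n\}\vdash
         \lambda p_1\dots p_n\to\lambda q_1\dots q_n$\\
(IL4) & $p,\ p\to q\vdash q$\\
(IL5) & $p\vdash q\to p$
\end{tabular}
\end{center}
\end{definition}

\begin{definition}
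A logic is \emph{(finitely) equivalential} if there is a (finite) set $\Delta(x,y)$ of
\emph{congruence formulas}, that is, a set satisfying the following for every $n$-ary
connective $\lambda$.
\begin{center}
\begin{tabular}{l l}
(R) & $\vdash\Delta(x,x)$\\
(MP$'$) & $x,\ \Delta(x,y)\vdash y$\\
(Re) & $\Delta(x_1,y_1),\dots,\Delta(x_n,y_n)\vdash
        \Delta(\lambda x_1\dots x_n,\lambda y_1\dots y_n)$
\end{tabular}
\end{center}
\end{definition}


\section{The two bi-intuitionistic logics}\label{sec:biint}

Formulas are built from variables with $\top,\bot,\land,\lor,\to,\excl$. The abbreviations
$\neg$, $\wneg$ and $\Box=\neg\wneg$ are as in the introduction, and
$\phi\leftrightarrow\psi$ stands for $(\phi\to\psi)\land(\psi\to\phi)$. We put
\[
\Box^*\Gamma:=\{\Box^n\gamma\mid\gamma\in\Gamma,\ n\geq0\},
\qquad \Box^*\phi:=\Box^*\{\phi\}.
\]
The axioms of both logics~\cite{GorShi20,DeaShi25} are all instances, in this language, of the
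usual intuitionistic axioms $A_1$--$A_{10}$ and of the following four.
\begin{center}
\begin{tabular}{l l @{\hspace{1.2cm}} l l}
$A_{11}$ & $\phi\to(\psi\lor(\phi\excl\psi))$ &
$A_{12}$ & $(\phi\excl\psi)\to\wneg(\phi\to\psi)$\\[2pt]
$A_{13}$ & $((\phi\excl\psi)\excl\chi)\to(\phi\excl(\psi\lor\chi))$ &
$A_{14}$ & $\neg(\phi\excl\psi)\to(\phi\to\psi)$
\end{tabular}
\end{center}
Derivations start from $\Gamma\vdash\phi$, where $\phi$ is an axiom or a member of $\Gamma$.
The logic $\wbil$, written $\vw$, uses the rules (MP) and (wDN). The logic $\sbil$, written
$\vs$, uses (MP) and (sDN).
\[
\frac{\Gamma\vdash\phi\qquad\Gamma\vdash\phi\to\psi}{\Gamma\vdash\psi}\ \text{(MP)}
\qquad\quad
\frac{\emptyset\vdash\phi}{\Gamma\vdash\Box\phi}\ \text{(wDN)}
\qquad\quad
\frac{\Gamma\vdash\phi}{\Gamma\vdash\Box\phi}\ \text{(sDN)}
\]
For $\Gamma=\emptyset$ the two calculi coincide. So the logics have the same theorems, and we
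write $\vdash\phi$ when $\phi$ is one of them. Since (wDN) only produces theorems,
$\Gamma\vw\phi$ means that $\phi$ follows from $\Gamma$ and theorems by modus ponens alone.
The intuitionistic deduction theorem therefore gives, with $\bigwedge\emptyset=\top$,
\begin{equation}\label{eq:ded}
\Gamma\vw\phi\quad\text{iff}\quad
\vdash\textstyle\bigwedge\Gamma'\to\phi\ \text{ for some finite }\Gamma'\subseteq\Gamma.
\end{equation}


\section{$\sbil$ and $\wbil$ in the Leibniz hierarchy}\label{sec:main}

Our goal is the following classification, which collects the results of
\cite[Section~4]{DeaShi25}. Item~4 is stated there for $\K=\biha$.

\begin{theorem}[Deakin and Shillito]\label{thm:main}
The following hold.
\begin{enumerate}
\item $\sbil$ is implicative. It is finitely algebraizable with $\tau=\{x=\top\}$ and
  $\Delta=\{x\leftrightarrow y\}$, and its equivalent algebraic semantics is $\biha$.
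\item $\wbil$ is equivalential, with congruence formulas $\Box^*(x\leftrightarrow y)$.
\item $\wbil$ is not finitely equivalential.
\item No class $\K\subseteq\biha$ is a $\tau$-algebraic semantics for $\wbil$, for any set of
  equations $\tau(x)$.
\item $\wbil$ is not algebraizable with respect to any class of algebras.
\end{enumerate}
\end{theorem}

After relating the two logics to bi-Heyting algebras, we prove the five items in order.

\subsection{Bi-Heyting algebras}

\begin{definition}
A \emph{bi-Heyting algebra} is a bounded lattice with binary operations $\to$ and $\excl$
such that
\[
\text{(ResI)}\quad a\land b\leq c\ \text{ iff }\ a\leq b\to c,
\qquad\qquad
\text{(ResE)}\quad a\leq b\lor c\ \text{ iff }\ a\excl b\leq c.
\]
Its bounds $0$ and $1$ interpret $\bot$ and $\top$. We write $\phi(a)$ for the value of
$\phi(x)$ at an element $a$.
\end{definition}

Thus the lattice and its order dual are both Heyting algebras. As Heyting algebras are defined by
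equations, so is $\biha$. We use three simple facts.
\begin{itemize}
\item[(F1)] $a\to b=1$ iff $a\leq b$, and so $a\leftrightarrow b=1$ iff $a=b$.
\item[(F2)] $\Box1=1$ and $\Box(a\land b)=\Box a\land\Box b$, so $\Box$ is monotone. Indeed, $\neg$
  turns finite joins into meets and, dually, $\wneg$ turns finite meets into joins.
\item[(F3)] On $\{0,1\}$ the operations follow the classical truth tables, with $a\excl b$ read as
  ``$a$ and not $b$''.
\end{itemize}

The next proposition is the usual algebraic completeness theorem
(cf.~\cite{Rau74,DeaShi25}). The equivalence~\eqref{eq:res} in its proof is the dual residuation
property of Gor\'e and Shillito~\cite{GorShi20,DeaShi25}.

\begin{proposition}\label{prop:compl}
For all $\Gamma$ and $\phi$:
\begin{enumerate}
\item[(s)] $\Gamma\vs\phi$ iff $\{\gamma=\top\mid\gamma\in\Gamma\}\vDash_\biha\phi=\top$;
\item[(w)] $\Gamma\vw\phi$ iff $\bigwedge\Gamma'\leq\phi$ is valid in $\biha$ for some finite
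  $\Gamma'\subseteq\Gamma$.
\end{enumerate}
\end{proposition}

\begin{proof}
Item (w) follows from (s) by~\eqref{eq:ded} and (F1), so we prove (s).

\emph{Soundness.} The intuitionistic axioms and (MP) are sound in Heyting algebras, and (sDN) is
sound as $\Box1=1$. By (F1), the other axioms amount to inequalities.
\begin{itemize}
\item[$A_{11}$:] (ResE) turns $a\excl b\leq a\excl b$ into $a\leq b\lor(a\excl b)$.
\item[$A_{12}$:] Let $c=a\to b$. By $A_{11}$ we have $1=c\lor\wneg c$, so
  $a\leq(a\land c)\lor\wneg c\leq b\lor\wneg c$. Apply (ResE).
\item[$A_{13}$:] By $A_{11}$ we have $a\leq b\lor c\lor(a\excl(b\lor c))$. Apply (ResE) twice.
\item[$A_{14}$:] Meeting both sides of $A_{11}$ with $\neg(a\excl b)$ gives
  $\neg(a\excl b)\land a\leq b$. Apply (ResI).
\end{itemize}

\emph{Completeness.} We first check that
\begin{equation}\label{eq:res}
\Gamma\vs\phi\to(\psi\lor\chi)\quad\text{iff}\quad\Gamma\vs(\phi\excl\psi)\to\chi.
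\end{equation}
From right to left, use $A_{11}$. From left to right, the rule (sDN), the contrapositives of
$A_{12}$ and $A_{13}$, and $A_{14}$ give in turn
\[
\neg\wneg(\phi\to(\psi\lor\chi)),\qquad
\neg(\phi\excl(\psi\lor\chi)),\qquad
\neg((\phi\excl\psi)\excl\chi),\qquad
(\phi\excl\psi)\to\chi.
\]
Now identify $\phi$ and $\psi$ when $\Gamma\vs\phi\leftrightarrow\psi$. By intuitionistic
reasoning the classes $[\phi]$ form a Heyting algebra, in which $[\phi]\leq[\psi]$ iff
$\Gamma\vs\phi\to\psi$. By~\eqref{eq:res}, $[\phi\excl\psi]$ is the least $c$ with
$[\phi]\leq[\psi]\lor c$. So it depends only on $[\phi]$ and $[\psi]$, and defines an operation
satisfying (ResE). In the resulting bi-Heyting algebra, the valuation $p\mapsto[p]$ gives each
$\phi$ the value $[\phi]$, which is $1$ exactly when $\Gamma\vs\phi$.
\end{proof}

In particular, by (F3), a formula without variables is a theorem iff its classical truth value
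is $1$. Hence $\nvdash\bot$.

\subsection{$\sbil$ is algebraizable}

The following lemma serves for both item~1 and item~5.

\begin{lemma}\label{lem:inside}
If $\sbil$ or $\wbil$ is algebraizable with respect to $\K$, then $\K\subseteq\biha$.
\end{lemma}

\begin{proof}
Let $\epsilon=\delta$ be valid in $\biha$. By (ALG2) we have $\vdash\Delta(\epsilon,\epsilon)$.
In bi-Heyting algebras, each member of $\Delta(\epsilon,\delta)$ takes the same values as the
corresponding member of $\Delta(\epsilon,\epsilon)$, so $\vdash\Delta(\epsilon,\delta)$ by
Proposition~\ref{prop:compl}. By (ALG2) again, $\epsilon=\delta$ is valid in $\K$. Thus $\K$
satisfies the equations defining $\biha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
Take $\K=\biha$. Condition (ALG1) is Proposition~\ref{prop:compl}(s). Given this, (ALG2)--(ALG4)
follow from the fact that $a\leftrightarrow b=1$ iff $a=b$. By Lemma~\ref{lem:inside}, $\biha$ is
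the largest possible class. Finally, by Proposition~\ref{prop:compl}(s) and (F1), conditions
(IL1), (IL2) and (IL3) hold because $\leq$ is reflexive, transitive and antisymmetric, while
(IL4) and (IL5) hold because $1$ is the greatest element.
\end{proof}

\subsection{$\wbil$ is equivalential, but not finitely so}

We transfer the congruence formula of $\sbil$ to $\wbil$ by a variant of the modified deduction
theorem of~\cite{GorShi20}.

\begin{lemma}\label{lem:transfer}
If $\Gamma\vs\phi$, then $\Box^*\Gamma\vw\Box^*\phi$.
\end{lemma}

\begin{proof}
The set $T=\{\psi\mid\Box^*\Gamma\vw\psi\}$ contains $\Gamma$ and the axioms, and is closed under
modus ponens. If $\bigwedge_i\gamma_i\leq\psi$ is valid in $\biha$ for finitely many
$\gamma_i\in\Box^*\Gamma$, then so is $\bigwedge_i\Box\gamma_i\leq\Box\psi$, by (F2).
So $T$ is closed under $\Box$, by Proposition~\ref{prop:compl}(w). Hence $T$ contains $\phi$, and
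then all of $\Box^*\phi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
By Proposition~\ref{prop:compl}(s) and (F1), we have $\vs x\leftrightarrow x$ and
\[
x_1\leftrightarrow y_1,\dots,x_n\leftrightarrow y_n\vs
\lambda x_1\dots x_n\leftrightarrow\lambda y_1\dots y_n.
\]
Lemma~\ref{lem:transfer} turns these into (R) and (Re) for $\Box^*(x\leftrightarrow y)$.
This set contains $x\leftrightarrow y$, so (MP$'$) holds as well.
\end{proof}

We come to the lemma behind all the negative results.

\begin{lemma}[Fence lemma]\label{lem:fence}
Let $\alpha(x)$ and $\beta(x)$ be formulas. If $\vdash\alpha(\top)$ and
$\alpha(x)\vw\Box^*\beta(x)$, then $\vdash\beta(\bot)$.
\end{lemma}

\begin{proof}
Order $\Z$ as a fence: $j\sqsubseteq k$ iff $j=k$, or $j$ is even and $|j-k|=1$.
The set $P=\{1,2,3,\dots\}$, drawn in black below, is an upset.
\begin{center}
\begin{tikzpicture}[xscale=1.05,yscale=0.75]
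\draw (-4,0)--(-3,1)--(-2,0)--(-1,1)--(0,0)--(1,1)--(2,0)--(3,1)--(4,0)--(5,1);
\foreach \k in {-4,-2,0}
  \node[circle,draw,fill=white,inner sep=1.8pt,label=below:{$\scriptstyle\k$}] at (\k,0) {};
\foreach \k in {-3,-1}
  \node[circle,draw,fill=white,inner sep=1.8pt,label=above:{$\scriptstyle\k$}] at (\k,1) {};
\foreach \k in {2,4}
  \node[circle,draw,fill=black,inner sep=1.8pt,label=below:{$\scriptstyle\k$}] at (\k,0) {};
\foreach \k in {1,3,5}
  \node[circle,draw,fill=black,inner sep=1.8pt,label=above:{$\scriptstyle\k$}] at (\k,1) {};
\node at (-4.8,0.5) {$\cdots$};
\node at (5.8,0.5) {$\cdots$};
\end{tikzpicture}
\end{center}
As for any poset, the upsets form a bi-Heyting algebra under $\cap$, $\cup$ and
\[
U\to V=\{k\mid\text{no }j\sqsupseteq k\text{ lies in }U\setminus V\},\qquad
U\excl V=\{k\mid\text{some }j\sqsubseteq k\text{ lies in }U\setminus V\}.
\]
Say that $U$ has \emph{value} $1$ at $k$ if $k\in U$, and value $0$ otherwise.
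The points comparable with $k$ are exactly $k-1$, $k$ and $k+1$. This has two consequences.
\begin{enumerate}
\item[(a)] \emph{For every $\phi(x)$, the upset $\phi(P)$ has value $\phi(1)$ at all points far
enough to the right, and value $\phi(0)$ at all points far enough to the left.}
Here $\phi(1)$ and $\phi(0)$ are classical truth values. The claim is clear for $x$, $\top$ and
$\bot$. If $U$ and $V$ have constant values $u$ and $v$ on $\{k-1,k,k+1\}$, then $U\circ V$ has
value $u\circ v$ at $k$, for each $\circ\in\{\land,\lor,\to,\excl\}$. So the claim follows by
induction on $\phi$.
\item[(b)] \emph{If $k\in\Box U$, then $k-1,k,k+1\in U$.}
Suppose that one of these points, say $j$, is not in $U$. Then the $\sqsubseteq$-larger of $j$
and $k$ lies in $\wneg U$ and is $\sqsupseteq k$, so $k\notin\neg\wneg U$.
\end{enumerate}
Since $\alpha(1)=1$, by (a) there is a point $k\in\alpha(P)$. By
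Proposition~\ref{prop:compl}(w), $k\in\Box^n\beta(P)$ for every $n$. Applying (b) $n$ times, we
see that $\beta(P)$ contains $k-n,\dots,k+n$. Hence $\beta(P)=\Z$, and (a) gives $\beta(0)=1$,
that is, $\vdash\beta(\bot)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(3)]
Suppose that $\Delta(x,y)$ is a finite set of congruence formulas for $\wbil$, and put
$\alpha(x)=\bigwedge\Delta(\top,x)$. By (R) we have $\vdash\alpha(\top)$. By (R), (Re) and
induction on $\phi(x)$, we have $\alpha(x)\vw\Delta(\phi(\top),\phi(x))$.
Take $\phi=\Box^nx$. As $\Box^n\top$ is a theorem, (MP$'$) yields $\alpha(x)\vw\Box^nx$, for
every $n$. Lemma~\ref{lem:fence} with $\beta=x$ now gives $\vdash\bot$, a contradiction.
\end{proof}

\subsection{$\wbil$ has no algebraic semantics consisting of bi-Heyting algebras}

We now apply the fence lemma with $x$ on the other side.%
\footnote{The restriction to bi-Heyting algebras in item~4 matters. The formulas $x$ and
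$x\land x$ are distinct and interchangeable in every context, and by~\cite{Mor22} a
protoalgebraic logic (in particular, an equivalential one) with two such formulas has some
algebraic semantics.}

\begin{proof}[Proof of Theorem~\ref{thm:main}(4)]
Suppose that $\K\subseteq\biha$ is a $\tau$-algebraic semantics for $\wbil$. As $\vdash\top$, the
element $1$ satisfies $\tau$ in every member of $\K$.

Take any equation $\epsilon=\delta$ of $\tau$, and put
$\beta(x)=\epsilon\leftrightarrow\delta$. If an element $a$ of a member of $\K$ satisfies $\tau$,
then $\beta(a)=1$. So $\Box^n\beta(a)$ equals $1$, and therefore satisfies $\tau$ too.
This shows $\tau(x)\vDash_\K\tau(\Box^n\beta)$, and (ALG1) gives
\begin{equation}\label{eq:box}
x\vw\Box^n\beta(x)\quad\text{for every }n.
\end{equation}
Lemma~\ref{lem:fence} with $\alpha=x$ gives $\vdash\beta(\bot)$, so
$\epsilon(\bot)=\delta(\bot)$ is valid in $\biha$. As the equation was arbitrary, we have
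$\vDash_\K\tau(\bot)$. By (ALG1) we get $\vdash\bot$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(5)]
If $\wbil$ were algebraizable with respect to $\K$, then $\K\subseteq\biha$ by
Lemma~\ref{lem:inside}, and (ALG1) would contradict item~4.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\begin{remark}
For item~4 in the case $\K=\biha$, a five-element algebra can replace the fence.
Let $A=\{0,a,b,a\lor b,1\}$ be the four-element Boolean lattice with a new top $1$.
For $c\neq1$ we have $\wneg c=1$, and so $\Box c=0$. By~\eqref{eq:box}, $a\leq\Box\beta(a)$ and
$b\leq\Box\beta(b)$, which forces $\beta(a)=\beta(b)=1$. So $a$ and $b$ satisfy $\tau$.
Since $x,y\vw x\land y$ and $A\in\K$, so does $a\land b=0$. By (F3), $\tau(\bot)$ is then valid
in $\biha$, and again $\vdash\bot$.
\end{remark}


\section{Bypassing a bridge theorem}\label{sec:ddt}

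Deakin and Shillito also show that $\sbil$ has no deduction-detachment
theorem~\cite[Section~5.3]{DeaShi25}. They combine a bridge theorem with a characterisation of
the varieties of bi-Heyting algebras that have equationally definable principal congruences.
The fence lemma gives this result directly.

\begin{corollary}
There is no set of formulas $I(x,y)$ such that, for all $\Gamma,\phi,\psi$, we have
$\Gamma,\phi\vs\psi$ iff $\Gamma\vs I(\phi,\psi)$.
\end{corollary}

\begin{proof}
Such a set satisfies $I(x,y),x\vs y$. By Lemma~\ref{lem:transfer} and~\eqref{eq:ded}, there is a
finite conjunction $\alpha(x)$ of members of $\Box^*x$ with $\Box^*I(x,y),\alpha(x)\vw y$.
Clearly $\vdash\alpha(\top)$. Substitute $\Box^nx$ for $y$. As $x\vs\Box^nx$, the members of
$I(x,\Box^nx)$ are theorems, and hence so are those of $\Box^*I(x,\Box^nx)$.
Thus $\alpha(x)\vw\Box^nx$ for every $n$, and Lemma~\ref{lem:fence} gives $\vdash\bot$, a
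contradiction.
\end{proof}


\section{Conclusion}\label{sec:concl}

We have reproved the classification of $\sbil$ and $\wbil$ due to Deakin and Shillito.
Its positive half rests on one Lindenbaum--Tarski construction and the fact that $\Box$ preserves
finite meets. Its negative half rests on the fence lemma: a single formula sees only a bounded
part of the fence, while the formulas of $\Box^*\beta$ together see all of it.
Unlike most of the original proofs, those given here have not been checked in a proof assistant.
As they invoke no general theorem of abstract algebraic logic, a formalisation would not need to
assume any.


\end{document}
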